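\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\renewcommand{\lg}{\operatorname{long}}
\renewcommand{\epsilon}{\varepsilon}

\title[The time of bootstrap percolation: a short proof]{A short proof of the Balister--Bollob\'as--Smith theorems on the time of bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balister, Bollob\'as and Smith found the order of the percolation time of 2-neighbour bootstrap percolation on $[n]^2$ throughout the supercritical regime, and its asymptotic value when the initial density is not too small. We give a short proof of both results. The upper bounds come from a single recursion, and the main lower bound from a walk that follows the infection backwards in time.
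\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation is a monotone cellular automaton that goes back to Chalupa, Leath and Reich \cite{CLR}. We consider the \emph{2-neighbour} process on the grid $[n]^2=\{1,\dots,n\}^2$. At time $0$ the sites of a set $A_0=A$ are \emph{infected} and the others are \emph{healthy}. The infected set then grows by the rule
\[
A_{t+1}=A_t\cup\big\{v: v\text{ has at least two neighbours in }A_t\big\}.
\]
The \emph{percolation time} $T$ is the first $t$ with $A_t=[n]^2$, and is infinite if there is none. We take $A$ to be \emph{$p$-random}, meaning that it contains each site independently with probability $p$, and we write $q=1-p$.

Aizenman and Lebowitz \cite{AL} showed that the threshold for $T$ to be finite has order $1/\log n$. Holroyd \cite{Hol} located it at $(\lambda+o(1))/\log n$, where $\lambda=\pi^2/18$. For fixed $p$, Schonmann \cite{Sch} proved that the infection time of a given site of $\Z^2$ has an exponential tail, and this and related decay rates were studied in \cite{And,AMS,Mou}. For $p$ close to $1$, Bollob\'as, Holmgren, Smith and Uzzell \cite{BHSU} proved that on the torus $T$ is concentrated on one or two values. The rest of the supercritical regime was treated by Balister, Bollob\'as and Smith \cite{BBS} in two theorems. The first concerns large $p$.

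\begin{theorem}[\cite{BBS}]\label{th:large}
Suppose that $p=p(n)\in(0,1)$ satisfies $\liminf p\log\log n>2\lambda$ and $q=n^{-o(1)}$. Then, with high probability,
\[
T=\frac{(1+o(1))\log n}{2\log(1/q)}.
\]
\end{theorem}

In this range the delay is caused by long empty double rows and columns. For smaller $p$ they compete with large regions in which the infection fails to get started. The second theorem accounts for both obstacles.

\begin{theorem}[\cite{BBS}]\label{th:small}
There is a function $\mu:(0,1)\to(0,\infty)$, tending to $\lambda$ as $p\to0$, with the following property. If $p=p(n)\to0$ and $\liminf p\log n>\lambda$, then, with high probability,
\[
T=\Theta\left(\max\left\{\sqrt{\frac{\log n-\mu(p)/p}{p}}\;e^{\mu(p)/p},\ \frac{\log n}{p}\right\}\right).
\]
\end{theorem}

Our purpose is to give a short proof of both theorems, with absolute implied constants in Theorem~\ref{th:small}. We quote only Harris's inequality and Holroyd's theorem, which is the source of the constant $\lambda$. Both are also used in \cite{BBS}. We know of no earlier simplification of that paper. Zhu \cite{Zhu} has extended Theorem~\ref{th:large} to higher dimensions, up to a constant factor, by following the original scheme.

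Section~\ref{se:sketch} outlines the argument and says which ideas are borrowed. Section~\ref{se:defs} collects notation and standard facts, and Section~\ref{se:K} defines $\mu$. Theorem~\ref{th:large} is proved in Section~\ref{se:large}, and the two halves of Theorem~\ref{th:small} in Sections~\ref{se:upper} and~\ref{se:lower}.

\section{Sketch of proofs}\label{se:sketch}

\subsection{The upper bounds}

Call an $m\times m$ square bad if it does not fill itself in time $O(m/p)$. As in \cite{BBS}, a site that stays healthy for a time $t\gg m/p$ yields an oriented path of about $t/m$ bad squares. To pay for the $2^{t/m}$ choices of path, the proof in \cite{BBS} seeks a cost of about $q^{2m}$ per square. This forces it to treat the edges of a square separately from the interior, and to analyse paths that run along edges. However, $2^{t/m}=q^{-o(t)}$ once $pm\to\infty$. A cost of $q^{(1-\epsilon)m}$ per square therefore gives the sharp constant, and the edges need no attention.

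That cost follows from a doubling recursion, essentially the one used for small $p$ in \cite[Section~6]{BBS}. We start the recursion at side length about $p^{-3}$, where a square is still very likely to be bad. The scale $e^{\mu(p)/p}$ then comes out of the recursion, and the growth of a critical droplet need not be timed separately.

The crossing estimate in Lemma~\ref{le:rec} and the use of a healthy $2\times2$ square are also adapted from \cite{BBS}. To reach $p$ near $1$ we superpose independent random sets, a standard device (see \cite{BT}). For Theorem~\ref{th:small} we run a second bootstrap process whose sites are squares, as is done for example in \cite{BGMRS}.

\subsection{The lower bounds}

The lower bound in Theorem~\ref{th:large} is the easy argument of \cite{BBS}. For Theorem~\ref{th:small} we keep their plan: take a rectangle of height about $h$ and width about $h/p$ that contains no large self-filling rectangle, infect everything outside it, and show that its centre survives for a time of order $h/p$. The survival estimate is the longest part of \cite{BBS}. It is proved there by constructing sequences of rectangles called waves, rounding them to three sizes, enumerating the results and solving an optimization problem.

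We instead walk from the centre to sites that were infected earlier, steering towards the middle row whenever possible. The walk can be pushed further from that row only beside a site that the rectangle infects unaided. Recording one such site in each row gives a sequence of small total horizontal displacement. A first moment count, of the kind familiar from greedy lattice animals \cite{GK}, shows that such a sequence is unlikely to exist.

\section{Definitions and tools}\label{se:defs}

From now on $A$ is a $p$-random subset of all of $\Z^2$. For $X\subset\Z^2$, let $[X]_t$ be the set infected after $\lfloor t\rfloor$ steps of the process on $\Z^2$ started from $X$, and let $[X]=\bigcup_t[X]_t$. The set $X$ is \emph{closed} if $[X]=X$.

A \emph{droplet} is a rectangle $D\subset\Z^2$ with sides parallel to the axes, and $\lg(D)$ is the number of sites on its longer side. An \emph{$m$-cell} is an $m\times m$ droplet. A droplet $D$ is \emph{internally spanned} if $[A\cap D]=D$. A subset of a droplet infects nothing outside that droplet, so $T$ is the least $t$ with $[A\cap[n]^2]_t=[n]^2$.

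\begin{theorem}[Holroyd {\cite[Theorem~1]{Hol}}]\label{th:hol}
Let $m\to\infty$ and $p\to0$. The probability that $[m]^2$ is internally spanned tends to $1$ if $\liminf p\log m>\lambda$, and to $0$ if $\limsup p\log m<\lambda$.
\end{theorem}

\begin{lemma}[Harris \cite{Har}]\label{le:harris}
If the events $E$ and $F$ are both increasing in $A$, or both decreasing, then $\P(E\cap F)\ge\P(E)\P(F)$.
\end{lemma}

The next facts are classical \cite{AL}, and we recall their proof.

\begin{lemma}\label{le:AL}
Let $D$ be a droplet.
\begin{enumerate}
\item[(i)] The set $[A\cap D]$ is a union of internally spanned droplets.
\item[(ii)] If $D$ is internally spanned and $k\le\lg(D)$ is a positive integer, then $D$ contains an internally spanned droplet $R$ with $k\le\lg(R)\le2k$.
\item[(iii)] If $D$ is internally spanned, then $|A\cap D|\ge\lfloor\lg(D)/2\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
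Regard the sites of $A\cap D$ as droplets. While two of the current droplets are within graph distance $2$, replace them by the closure of their union, which is the smallest droplet containing both. Every droplet produced is internally spanned, and the union of the final ones is closed. This gives (i).

If $D$ is internally spanned, the procedure ends with $D$ alone. The long side of a merged droplet is at most one more than the sum of the two previous long sides, so the first droplet with long side at least $k$ satisfies (ii). For (iii), note that two adjacent rows or columns of $D$ that both miss $A$ are never infected by $A\cap D$.
\end{proof}

We shall also use the \emph{modified rule}, under which a site becomes infected only when it has both an infected horizontal neighbour and an infected vertical neighbour. Under either rule, filling one diagonal at a time gives the following.
\begin{equation}\label{eq:corner}
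\parbox{0.85\textwidth}{If the sites bordering an $m$-cell along two perpendicular sides are infected, then the whole cell is infected $2m$ steps later.}
\end{equation}

\section{The critical grid size}\label{se:K}

Let $\rho_\ell$ be the probability that an $\ell$-cell is internally spanned, and put $K_\ell=\ell/\sqrt{\rho_\ell}$. In a tiling by $\ell$-cells, there is on average one internally spanned tile per area $K_\ell^2$.

\begin{definition}\label{de:K}
Let $\gamma=\lceil p^{-3}\rceil$. The \emph{critical grid size} is $K=K_{4\gamma}$, and $\mu(p)=p\log K$.
\end{definition}

Write $\Gamma(D)$ for the event that $D$ contains an internally spanned droplet with long side at least $\gamma$.

\begin{lemma}\label{le:K}
We have $\mu(p)\to\lambda$ as $p\to0$. Moreover, if $p$ is sufficiently small and both sides of the droplet $D$ are at least $2\gamma$, then
\begin{equation}\label{eq:sparse}
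\P\big(\Gamma(D)^c\big)\ge\exp\big(-40|D|/K^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=4\gamma$ and $\rho=\rho_\ell$. Let $E_m$ be the event that $A$ meets every horizontal or vertical segment of $\gamma$ sites in $[m]^2$. If $m\le e^{1/p}$, then $\P(E_m^c)\le2m^2q^\gamma=o(1)$. On $E_m$, an infected droplet of width at least $\gamma$ grows row by row to height $m$, and then column by column to width $m$. The same holds with rows and columns exchanged. Hence $[m]^2$ is internally spanned on $\Gamma([m]^2)\cap E_m$.

Fix $a\in(0,\lambda)$ and let $m=\lfloor e^{a/p}\rfloor$. By Theorem~\ref{th:hol} and the previous paragraph, $\P(\Gamma([m]^2))\to0$. Thus $(1-\rho)^{\lfloor m/\ell\rfloor^2}\to1$, which gives $\rho\to0$ and $m=o(K)$. In particular, $\liminf\mu(p)\ge\lambda$.

Next, Harris's inequality gives $\rho\ge\P(\Gamma([\ell]^2))\P(E_\ell)$, so $\P(\Gamma([\ell]^2))\le2\rho$ for small $p$. By placing $\ell$-cells at spacing $2\gamma$ in each direction, we obtain at most $|D|/\gamma^2=16|D|/\ell^2$ cells such that every droplet $R\subset D$ with $\lg(R)\le2\gamma$ lies in one of them. By Lemma~\ref{le:AL}(ii), if $\Gamma$ fails for all these cells then it fails for $D$. Harris's inequality now yields
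\[
\P\big(\Gamma(D)^c\big)\ge(1-2\rho)^{16|D|/\ell^2}\ge\exp\big(-40\rho|D|/\ell^2\big)
\]
for small $p$, which is \eqref{eq:sparse}.

Finally, fix $a>\lambda$ and let $m=\lfloor e^{a/p}\rfloor$. Then $\P(\Gamma([m]^2)^c)\to0$ by Theorem~\ref{th:hol}, so $K=o(m)$ by \eqref{eq:sparse}. Hence $\limsup\mu(p)\le\lambda$.
\end{proof}

\section{Large $p$}\label{se:large}

We first dispose of the lower bound, in a form that also serves for Theorem~\ref{th:small}.

\begin{lemma}\label{le:lb}
Fix $\epsilon\in(0,1)$, and suppose that $p$ and $q$ are both $n^{-o(1)}$. Then, with high probability, $T\ge(1-\epsilon)\log n/(2\log(1/q))$.
\end{lemma}

\begin{proof}
Let $t=n^{o(1)}$ be the integer part of the stated bound. A healthy droplet of height $2$ loses at most its two end columns in each step. So $T>t$ if some $(2t+1)\times2$ droplet in $[n]^2$ misses $A$. There are $n^{2-o(1)}$ disjoint such droplets, and they miss $A$ independently, each with probability $q^{4t+2}\ge n^{-2+2\epsilon-o(1)}$.
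\end{proof}

\subsection{Cells and corners}

Everything in this subsection holds for both the 2-neighbour rule and the modified rule, with $\rho_\ell$ and $K_\ell$ defined by the rule in question.

Let $p\le1/2$ and fix a base scale $\ell$. An $m$-cell $D$ is \emph{good} if $[A\cap D]_{\ell^2+26m/p}=D$, and \emph{bad} otherwise. Let $\theta_m$ be the probability that an $m$-cell is bad.

\begin{lemma}\label{le:rec}
For every $m\ge1$ we have $\theta_{2m}\le\theta_m^4+384m^2q^{2m}$.
\end{lemma}

\begin{proof}
Call an $m$-cell $D$ \emph{crossable} if, for each of its four sides, the $m$ sites bordering that side together with $A\cap D$ infect $D$ by time $12m/p$. We first show that this fails with probability at most $8mq^m$.

Let $D=[m]^2$, and suppose that $[m]\times\{0\}$ is infected. Let $X_j$ be the least $x\ge1$ with $(x,j)\in A$, and put $s_j=2(X_1+\dots+X_j)$. If $X_1,\dots,X_m\le m$, then each $(x,j)\in D$ is infected by time $s_j+x$. Indeed, suppose this holds for row $j-1$. The first $X_j$ sites of that row are infected by time $s_{j-1}+X_j$. The infection then runs leftwards from $(X_j,j)$ and reaches $(1,j)$ by time $s_j$. The claim for row $j$ follows by induction on $x$, since $(x-1,j)$ and $(x,j-1)$ are both infected by time $s_j+x-1$. Thus $D$ is full by time $s_m+m\le3\sum_{j\le m}X_j$.

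The $X_j$ are independent geometric variables with $\E\,q^{-X_j/2}=1+q^{-1/2}<e$. By Markov's inequality,
\[
\P\Big(\sum_{j\le m}X_j>4m/p\Big)\le e^mq^{2m/p}\le e^{-m}\le q^m.
\]
Also $\P(X_j>m)=q^m$. So $D$ fails to be crossable with probability at most $4(m+1)q^m\le8mq^m$.

Now cut a $2m$-cell into four $m$-cells. Suppose that some quarter is good and that at most one quarter is not crossable. Take a good quarter and two other quarters that are crossable. The three form an L shape, so they are all full by time $\ell^2+26m/p+24m/p$. By \eqref{eq:corner} the fourth is full $2m$ steps later, so the $2m$-cell is good. By independence, $\theta_{2m}\le\theta_m^4+\binom42(8mq^m)^2$.
\end{proof}

For $0<\epsilon\le1/2$, say that $\ell$ is \emph{$\epsilon$-admissible} if
\begin{equation}\label{eq:adm}
800m^2q^{\epsilon m}\le\rho_\ell\qquad\text{for all }m\ge\ell.
\end{equation}

\begin{lemma}\label{le:theta}
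If $\ell$ is $\epsilon$-admissible and $m=2^j\ell$ for an integer $j\ge0$, then
\[
\theta_m\le b_m:=\max\left\{\exp\left(-\frac{m^2+\ell^2}{2K_\ell^2}\right),\ q^{(1-\epsilon)m}\right\}.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_\ell=\ell^2/K_\ell^2$. An internally spanned $\ell$-cell fills within $\ell^2$ steps, so $\theta_\ell=1-\rho\le e^{-\rho}\le b_\ell$.

The fourth powers of the two terms in $b_m$ are the corresponding terms in $b_{2m}$ multiplied by $e^{-3\rho/2}$ and by $q^{2(1-\epsilon)m}\le1/800$, respectively. Hence $b_m^4\le e^{-\rho}b_{2m}$. By \eqref{eq:adm} we also have $384m^2q^{2m}\le(\rho/2)b_{2m}$. So if $\theta_m\le b_m$, then Lemma~\ref{le:rec} gives
\[
\theta_{2m}\le(e^{-\rho}+\rho/2)\,b_{2m}\le b_{2m}.\qedhere
\]
\end{proof}

For any $p\in(0,1)$ and any integer $t\ge0$, define
\[
f_p(t)=\P\big((0,0)\notin[A\cap[0,t]^2]_t\big).
\]
Sites further than $t$ from the origin cannot affect it by time $t$, so we may equally well start from $A\cap[0,\infty)^2$.

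\begin{lemma}\label{le:corner}
If $p\le1/2$ and $\ell$ is $\epsilon$-admissible, then $f_p(t)\le q^{(1-2\epsilon)(t-220K_\ell^2)}$ for all $t$.
\end{lemma}

\begin{proof}
We may assume that $t>220K_\ell^2$. By \eqref{eq:adm} we have $p\ell\ge1-q^\ell\ge1/2$, so $4pK_\ell^2\ge4p\ell^2\ge\ell$. We can therefore choose $m=2^j\ell$ with $4pK_\ell^2\le m<8pK_\ell^2$. Then $\exp(-m^2/(2K_\ell^2))\le e^{-2pm}\le q^m$, so Lemma~\ref{le:theta} and \eqref{eq:adm} give $2\theta_m\le q^{(1-2\epsilon)m}$. Put $s=\lfloor\ell^2+26m/p\rfloor$ and $k=\lfloor(t-s)/m\rfloor$. Since $s+m\le220K_\ell^2$, we have $km\ge t-220K_\ell^2$.

Start the process from $A\cap[0,\infty)^2$ and tile the quadrant with $m$-cells. If a site is healthy at a positive time, then its upper or its right neighbour was healthy one step earlier. So if the origin is healthy at time $t$, there is a path of $km$ steps from the origin, each up or to the right, all of whose sites are healthy at time $s$. This path meets at least $k$ tiles, and all of them are bad. There are $2^{k-1}$ possibilities for the first $k$ tiles, so
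\[
f_p(t)\le(2\theta_m)^k\le q^{(1-2\epsilon)km}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:dense}
For all $\epsilon,\eta\in(0,1)$ there is a $t_0$ such that $f_p(t)\le q^{(1-\epsilon)t}$ whenever $\eta\le p<1$ and $t\ge t_0$.
\end{lemma}

\begin{proof}
Fix $p_1=1-q_1\in(0,1/2]$ with $q_1\ge(1-\eta)^{\epsilon/2}$. We use the familiar growing square \cite{vE}: the cell $[\ell]^2$ is internally spanned if $(1,1)\in A$ and $A$ meets both $[k]\times\{k+1\}$ and $\{k+1\}\times[k]$ for all $1\le k<\ell$. At density $p_1$ this gives $\rho_\ell\ge p_1\prod_{k\ge1}(1-q_1^k)^2>0$ for every $\ell$, so some $\ell$ is $(\epsilon/5)$-admissible. By Lemma~\ref{le:corner}, there is a $t_0$ such that $f_{p_1}(t)\le q_1^{(1-\epsilon/2)t}$ for all $t\ge t_0$.

Given $p\ge\eta$, let $r$ be the largest integer with $q_1^r\ge q$. Then $q_1^r<q/q_1\le q^{1-\epsilon/2}$. A $p$-random set can be coupled so as to contain $r$ independent $p_1$-random sets. Hence, for $t\ge t_0$,
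\[
f_p(t)\le f_{p_1}(t)^r\le q^{(1-\epsilon/2)^2t}\le q^{(1-\epsilon)t}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:large}}

We return to the 2-neighbour rule. As $\lambda<1$, Lemma~\ref{le:K} gives $\rho_{4\gamma}\ge K^{-2}\ge e^{-2/p}$ for small $p$. On the other hand, for fixed $\epsilon$ and small $p$ we have $800m^2q^{\epsilon m}\le e^{-\epsilon/p^2}$ for all $m\ge4\gamma$. Therefore, for each fixed $\epsilon\in(0,1/2]$,
\begin{equation}\label{eq:gammaadm}
4\gamma\text{ is $\epsilon$-admissible for all sufficiently small }p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:large}]
Lemma~\ref{le:lb} gives the lower bound. For the upper bound, fix $\epsilon\in(0,1/3)$ and let
\[
t=\left\lceil\frac{(1+3\epsilon)\log n}{2\log(1/q)}\right\rceil.
\]
The hypotheses imply that $t\to\infty$ and $t=n^{o(1)}$. We claim that, for large $n$,
\begin{equation}\label{eq:f}
f_p(t)\le q^{(1-\epsilon)t}\le n^{-(1+\epsilon)/2}.
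\end{equation}
The second inequality is immediate. For the first, choose $a>\lambda$ and $\delta>0$ such that $2a/p\le(1-\delta)\log\log n$ for large $n$. Then choose $\eta\in(0,1/2)$ such that, whenever $p<\eta$, we have $\mu(p)\le a$ and $4\gamma$ is $(\epsilon/3)$-admissible. If $p\ge\eta$, then Lemma~\ref{le:dense} gives \eqref{eq:f}. If $p<\eta$, then $K^2\le(\log n)^{1-\delta}$ while $t\ge(\log n)/2$, so Lemma~\ref{le:corner} gives \eqref{eq:f}.

Run the process on $\Z^2$ from $A\cap[n]^2$, and suppose that $x\in[n]^2$ is healthy at time $t+2$. Three of its neighbours are healthy at time $t+1$, say $x\pm e_1$ and $x+e_2$. Then one of $x+e_2\pm e_1$ is healthy at time $t$. So some square $\{i,i+1\}\times\{j,j+1\}$ with $0\le i,j\le n$ is healthy at time $t$.

The sites of this square are corners of four disjoint $(t+1)$-cells. If $r$ of these cells lie in $[n]^2$, then by monotonicity and independence the square is healthy at time $t$ with probability at most $f_p(t)^r$. We have $r=4$ for at most $n^2$ squares, $r=2$ for $O(nt)$ squares, and $r=1$ for the remaining $O(t^2)$. By \eqref{eq:f},
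\[
\P(T>t+2)=O\big(n^2f_p(t)^4+ntf_p(t)^2+t^2f_p(t)\big)=o(1).\qedhere
\]
\end{proof}

\section{Upper bound for small $p$}\label{se:upper}

Assume the hypotheses of Theorem~\ref{th:small}, and put
\[
u=\log(n/K)=\log n-\mu(p)/p,\qquad M=\max\big\{K\sqrt{pu},\ \log n\big\}.
\]
The theorem asserts that $T=\Theta(M/p)$. Since $\mu(p)\to\lambda<\liminf p\log n$, there is an $\eta>0$ such that $pu\ge\eta$ and $u\ge\eta\log n$ for large $n$. In particular $K\le n^{1-\eta}$. Also, $1/p=O(\log n)$, and $K$ grows faster than any power of $1/p$. It follows that
\begin{equation}\label{eq:sizes}
u\to\infty,\qquad\gamma^2=o\big(K\sqrt{pu}\big),\qquad M/p=o(n).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:small}]
Take $\ell=4\gamma$, choose $m=2^j\ell$ with $12M\le m<24M$, and let $k=\lceil1/p\rceil$. By \eqref{eq:gammaadm} and Lemma~\ref{le:theta} with $\epsilon=1/2$,
\[
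\theta_m\le\max\big\{e^{-72pu},\,e^{-6p\log n}\big\}\le e^{-6pu}\le e^{-6\eta}.
\]

Cover $[n]^2$ by $\lceil n/m\rceil^2=O(e^{2u})$ possibly overlapping $m$-cells contained in it, and let $D$ be one of them. Since $(k+1)m=o(n)$, the cell $D$ is a corner of a $(k+1)\times(k+1)$ array of disjoint $m$-cells inside $[n]^2$. Regard the cells of the array as sites, declare the good ones infected, and run the modified rule. By \eqref{eq:corner} and induction, a cell infected at step $i$ of this process is full by time $\ell^2+26m/p+2mi$ in the original one.

The cells of the array are good independently, with probability $1-\theta_m\ge1-e^{-6\eta}$, and $k\to\infty$. By Lemma~\ref{le:dense} with $\epsilon=1/2$, the probability that $D$ is not infected by step $k$ is at most $\theta_m^{k/2}\le e^{-3u}$. A union bound over $D$ shows that, with probability $1-O(e^{-u})$,
\[
T\le\ell^2+26m/p+2mk\le\ell^2+30m/p\le721M/p.\qedhere
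\]
\end{proof}

\section{Lower bound for small $p$}\label{se:lower}

Given integers $1\le h\le t$, the \emph{slab} is the droplet
\[
D=[-t,t]\times[-h-1,h+1].
\]
It is \emph{slow} if its centre does not belong to $[A\cup D^c]_t$. This event depends only on $A\cap D$. By monotonicity, if $[n]^2$ contains a slow translate of $D$, then $T>t$.

\subsection{A walk backwards in time}

A \emph{chain} is a sequence of sites $(x_1,1),(x_2,2),\dots,(x_h,h)$ with
\[
|x_1|+|x_2-x_1|+\dots+|x_h-x_{h-1}|\le t,
\]
or the reflection of such a sequence in the horizontal axis.

\begin{lemma}\label{le:walk}
Let $S\subset D$ be a closed set not containing the origin. If the origin belongs to $[S\cup D^c]_t$, then there is a chain each of whose sites has a neighbour in $S$.
\end{lemma}

\begin{proof}
Run the process from $S\cup D^c$. We construct a walk in $D\setminus S$ that starts at the origin and stops on reaching a site with a neighbour outside $D$. Suppose that the walk is at $z$ and has not stopped. At least two neighbours of $z$ were infected strictly before $z$. At most one of them lies in $S$, because $S$ is closed. So some neighbour in $D\setminus S$ was infected strictly before $z$. Among all such neighbours, move to one that is closest to the horizontal axis.

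Infection times along the walk decrease strictly and lie in $\{1,\dots,t\}$, so the walk stops after at most $t-1$ steps. It cannot reach the columns $\pm t$, so by symmetry we may assume that it stops in row $h+1$. For $1\le j\le h$, let $z_j$ be the site of row $j$ from which the walk first enters row $j+1$. These sites are visited in order, so they form a chain.

The left, right and lower neighbours of $z_j$ lie in $D$ and are closer to the axis than its upper neighbour. At least one of the three was infected strictly before $z_j$. The walk did not move to that neighbour, so it lies in $S$.
\end{proof}

\subsection{Slow slabs}

In this subsection distances are measured in the supremum norm.

\begin{lemma}\label{le:count}
Let $r$ be a positive integer. Suppose that each site is marked with probability at most $\alpha$, according to a rule that depends only on the part of $A$ within distance $r$ of that site. If $r^2\alpha\le10^{-5}h/t$, then the probability that some chain has at least $h/2$ marked sites is at most $1/10$.
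\end{lemma}

\begin{proof}
Such a chain has $k=\lceil h/(6r)\rceil$ marked sites whose rows are congruent modulo $3r$. Any given $k$ sites in distinct such rows are marked independently. There are at most $2\binom hk$ choices for the rows. The $k$ successive horizontal displacements, starting from the origin, have absolute values summing to at most $t$, so there are at most $2^k\binom{t+k}k$ choices for them. As $k\le t$, the probability in question is at most
\[
2\binom hk2^k\binom{2t}k\alpha^k\le2\left(\frac{4e^2ht\alpha}{k^2}\right)^k\le2\left(\frac{144e^2r^2\alpha t}{h}\right)^k\le\frac1{10}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:slow}
There is an absolute constant $c\in(0,1/200)$ such that, if $p$ is sufficiently small, $h\ge\gamma$ and $t=\lfloor ch/p\rfloor$, then
\[
\P(D\text{ is slow})\ge\tfrac12\exp\big(-40|D|/K^2\big).
\]
\end{lemma}

\begin{proof}
Say that a site has \emph{type 1} if there is a site of $A$ within distance $26$ of it. Say that it has \emph{type 2} if within distance $\gamma$ of it there are $13$ sites of $A$ that lie in a common $52$-cell. These two markings fit Lemma~\ref{le:count}, with
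\[
r=26,\quad\alpha=O(p)\qquad\text{and}\qquad r=\gamma,\quad\alpha=O(\gamma^2p^{13}),
\]
respectively. In both cases $r^2\alpha=O(p)$, whereas $h/t\ge p/c$. So the lemma applies to both if $c$ is a small enough absolute constant and $p\le c$.

Let $F$ be the event that the origin has neither type and that no chain has $h/2$ or more sites of the same type. This event is decreasing, and $\P(F)\ge4/5-O(p)\ge1/2$. By Harris's inequality and \eqref{eq:sparse}, it suffices to show that $D$ is slow on $F\cap\Gamma(D)^c$.

Suppose that this event occurs, and let $S=[A\cap D]$. Let $z$ be a site in or adjacent to $S$. By Lemma~\ref{le:AL}(i), $z$ is in or adjacent to an internally spanned droplet $R\subset D$, and $\lg(R)<\gamma$. All of $R$ lies within distance $\lg(R)$ of $z$. If $\lg(R)\le26$, then $z$ has type 1. Otherwise Lemma~\ref{le:AL}(ii) with $k=26$, followed by Lemma~\ref{le:AL}(iii), shows that $z$ has type 2.

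Since $F$ occurs, it follows that the origin is not in $S$ and that no chain consists of sites adjacent to $S$. By Lemma~\ref{le:walk}, the origin is not in $[S\cup D^c]_t$, so $D$ is slow.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{th:small}}

\begin{proof}
Lemma~\ref{le:lb} gives $T\ge(\log n)/(3p)$ with high probability. For the other term in the maximum, apply Lemma~\ref{le:slow} with $h=\lfloor K\sqrt{pu}\rfloor$ and $t=\lfloor ch/p\rfloor$. By \eqref{eq:sizes}, we have $h\ge\gamma$ for large $n$, and both sides of $D$ are $o(n)$. Moreover,
\[
|D|\le5ht\le5cK^2u\le K^2u/40.
\]
So $D$ is slow with probability at least $e^{-u}/2$, and $[n]^2$ contains at least $n^2/(4|D|)\ge e^{2u}/u$ disjoint translates of $D$. The probability that none of them is slow is at most $\exp(-e^u/(2u))=o(1)$. Hence, with high probability,
\[
T>t\ge\frac c2\cdot\frac{K\sqrt{pu}}{p}.
\]
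Together the two bounds give $T\ge(c/2)M/p$, and Theorem~\ref{th:small} follows.
\end{proof}

\section{Open problems}

We have not addressed the questions raised in \cite{BBS} about the behaviour of $T$ when $p\log n\to\lambda$. Another gap is that Theorem~\ref{th:small} gives no leading constant.

\begin{question}
Suppose that $p\log n\to\infty$ and $\limsup p\log\log n<2\lambda$. Does $pT/M$ converge in probability to a constant?
\end{question}

\end{document}
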